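\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{auxthm}[proposition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\kfr}{\mathfrak{k}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bounded cocycles for Hermitian Lie groups]{A direct construction of bounded cocycles for Hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hartnick and Ott that every continuous cohomology class of a Hermitian Lie group with finite center is bounded. The bounded cocycle is the integral of a Chern--Weil form over a simplex, for a connection built from polar decompositions, and it is estimated by the change of variables formula. The proof does not use Gromov's boundedness theorem, lattices or classifying spaces. A supplementary estimate extends the result to all connected semisimple groups with finite center and no compact factors.
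\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group with finite center and no compact factors, $K$ is a maximal compact subgroup, and $\X=G/K$. One calls $G$ \emph{Hermitian} if $\X$ carries an invariant complex structure. The complex $C(G^{\bullet+1})^G$ of invariant continuous real functions computes the continuous cohomology $H^\bullet_c(G;\R)$. Its subcomplex of bounded functions computes $H^\bullet_{cb}(G;\R)$, and the inclusion induces the \emph{comparison map}. Classes in the image of this map are called \emph{bounded}. They form a subring, since cup products of bounded cocycles are bounded. We give a direct proof of the following theorem.

\begin{theorem}[Hartnick--Ott \cite{HO}]\label{Thm1}
For Hermitian $G$ the comparison map $H^\bullet_{cb}(G;\R)\to H^\bullet_c(G;\R)$ is surjective.
\end{theorem}

As in \cite{HO}, the argument applies to the even generators of $H^\bullet_c(G;\R)$ for arbitrary $G$. We recall what these are in Section~\ref{SecOutline}.

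\begin{theorem}[Hartnick--Ott \cite{HO}]\label{Thm2}
For every $G$, all polynomials in the even generators of $H^\bullet_c(G;\R)$ are bounded.
\end{theorem}

The question whether all continuous classes are bounded goes back to Dupont \cite{DupontBounds}, who settled degree $2$. Monod \cite{Monod} later asked whether the comparison map is an isomorphism. The proof of the two theorems in \cite{HO} has three parts.
\begin{itemize}\itemsep 0.5ex
\item[(i)] It quotes Gromov's theorem \cite{Gromov} that primary characteristic classes of flat bundles are bounded. Bucher-Karlsson \cite{Bucher} gave a detailed proof of this theorem by means of semialgebraic triangulations.
\item[(ii)] It passes from $G$ made discrete to the topological group $G$, by transfer from a cocompact lattice.
\item[(iii)] It identifies two maps $H^\bullet(BG;\R)\to H^\bullet_c(G;\R)$ by a proportionality principle for that lattice.
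\end{itemize}
We replace all three by a formula for a bounded continuous cocycle, namely \eqref{Cocycle} below. Stokes' theorem identifies its class, and a count of preimages bounds it. Apart from basic Lie theory and Chern--Weil theory, we quote the van Est theorem and the Cartan--Borel theorem on homogeneous spaces of equal rank, both also used in \cite{HO}, and two textbook facts on semialgebraic sets.

Kupers, Rudenko and Sierra recently proved surjectivity in general \cite{KRS1} and disproved injectivity \cite{KRS2}, working with polylogarithmic cocycles. (For \cite{KRS1} we rely on the account in \cite{KRS2}.) In a last section, which is not needed for Theorems~\ref{Thm1} and~\ref{Thm2}, we recover their surjectivity theorem from one further elementary estimate.

\begin{theorem}[Kupers--Rudenko--Sierra \cite{KRS1}]\label{Thm3}
The comparison map is surjective for every $G$.
\end{theorem}

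Section~\ref{SecOutline} presents the cocycle, reduces Theorems~\ref{Thm1} and~\ref{Thm2} to two of its properties, and ends with a plan of the remaining sections.

\medskip

\textbf{Sources.} The idea that semialgebraic finiteness bounds characteristic classes is Gromov's \cite{Gromov}; see also \cite{Bucher}. Connections of the form $\sum t_i\,k_i^{-1}dk_i$, and the description of the van Est map by integration over simplices, come from Dupont \cite{DupontTop,DupontLNM}. Our simplices are defined by minimizing a norm, in the manner of Kempf and Ness, and are a variant of the barycentric simplices of \cite{LS}. Lemma~\ref{Area} is a standard device of tame geometry \cite{YC}. The integral estimated in Section~\ref{SecOdd} is Hamida's cocycle for the Borel class \cite{Hamida}. Brown \cite{Brown} proved convergence of such integrals for graph Laplacians.

\section{Outline of the proof}\label{SecOutline}

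The van Est isomorphism, recalled in Section~\ref{SecSimplices}, identifies the algebra $\Omega^\bullet(\X)^G$ of invariant forms with $H^\bullet_c(G;\R)$. We write it as $\omega\mapsto[\omega]$. It shows that every class is pulled back from the adjoint group. Since pullback preserves boundedness, \emph{we assume from now on that $G$ has trivial center}.

Let $\gfr=\kfr\oplus\pfr$ be the Cartan decomposition, and let $f$ be a $K$-invariant homogeneous polynomial of degree $\ell\geq 1$ on $\kfr$. For a $\kfr$-valued $1$-form $A$ on a manifold, put $F_A=dA+\frac12[A\wedge A]$. By Chern--Weil theory \cite[Ch.~3]{DupontLNM}, the $2\ell$-form $f(F_A)$ is closed, and it is unchanged by the gauge transformation $A\mapsto u^{-1}Au+u^{-1}du$ for any smooth $K$-valued function $u$. The $\kfr$-component of the Maurer--Cartan form is a $G$-invariant connection on the principal $K$-bundle $G\to\X$. We denote its Chern--Weil form by $\omega_f\in\Omega^{2\ell}(\X)^G$.

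Let $\Delta^n$ be the standard simplex, with barycentric coordinates $t_0,\dots,t_n$. To each $\bg=(g_0,\dots,g_n)\in G^{n+1}$ we shall attach, in \eqref{Defk}, smooth maps $k_0,\dots,k_n\colon\Delta^n\to K$. Our cocycle, of degree $n=2\ell$, is
\begin{equation}\label{Cocycle}
c_f(\bg)=\int_{\Delta^n}f(F_{A_\bg}),\qquad\text{where}\quad A_\bg=\sum_{i=0}^n t_i\,k_i^{-1}dk_i .
\end{equation}

\begin{proposition}\label{PropClass}
The function $c_f$ is a continuous invariant cocycle representing $[\omega_f]$.
\end{proposition}

\begin{proposition}\label{PropBounded}
The function $c_f$ is bounded.
\end{proposition}

The reason for the bound is that \eqref{Cocycle} involves $\bg$ only through the maps $k_i$, which are semialgebraic and take values in a compact group.

To deduce Theorem~\ref{Thm2}, let $G_u\supset K$ be the compact connected adjoint group with Lie algebra $\gfr_u=\kfr\oplus i\pfr$, and put $\X_u=G_u/K$. On a compact symmetric space all invariant forms are closed, and each real cohomology class contains exactly one of them. Evaluation at the base points and the map $Y\mapsto iY$ therefore give isomorphisms of algebras
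\begin{equation}\label{Dual}
H^\bullet(\X_u;\R)\cong\bigl(\textstyle\bigwedge^\bullet(i\pfr)^*\bigr)^K\cong\bigl(\bigwedge^\bullet\pfr^*\bigr)^K\cong\Omega^\bullet(\X)^G .
\end{equation}
By the Maurer--Cartan equation, the invariant connections on $G\to\X$ and $G_u\to\X_u$ both have curvature $(Y,Z)\mapsto-[Y,Z]$ at the base point. As $[iY,iZ]=-[Y,Z]$, the map \eqref{Dual} sends the characteristic class of $G_u\to\X_u$ defined by $f$ to $(-1)^\ell\omega_f$. The \emph{even generators} of \cite{HO} are by definition certain real characteristic classes of this bundle, transported by \eqref{Dual}. So they have the form $[\omega_f]$, and Theorem~\ref{Thm2} follows from the two propositions.

For Theorem~\ref{Thm1} it remains to recall a classical fact.

\begin{proposition}\label{PropHermitian}
If $G$ is Hermitian, then the forms $\omega_f$ and the constants span $\Omega^\bullet(\X)^G$.
\end{proposition}

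\begin{proof}
The complex structure on $\pfr$ is $\operatorname{ad}(Z)$ for some $Z$ in the center of $\kfr$ \cite[VII.9]{Knapp}, so the centralizer of $Z$ in $\gfr_u$ is $\kfr$. A maximal torus of $G_u$ whose Lie algebra contains $Z$ thus lies in $K$. By the theorem of Cartan and Borel \cite{Cartan,Borel}, if $K\subset G_u$ are compact connected groups of equal rank, then the Chern--Weil homomorphism of $G_u\to G_u/K$ maps onto $H^\bullet(G_u/K;\R)$. Now apply \eqref{Dual}.
\end{proof}

In Section~\ref{SecSimplices} we construct the simplices over which we integrate, together with the maps $k_i$. Proposition~\ref{PropClass} is proved in Section~\ref{SecClass} and Proposition~\ref{PropBounded} in Section~\ref{SecBounded}. Section~\ref{SecOdd} is the supplement on Theorem~\ref{Thm3}.

\section{The auxiliary simplices}\label{SecSimplices}

Let $\vartheta$ be the Cartan involution and $B$ the Killing form. A basis of $\gfr$ which is orthonormal for $-B(\cdot,\vartheta\,\cdot)$ realizes $G=\operatorname{Aut}(\gfr)^\circ$ as a group of real $N\times N$ matrices. Then $K=G\cap O(N)$, the space $\pfr$ consists of symmetric traceless matrices, and $G=\exp(\pfr)K$. Let $\Pos$ be the cone of positive definite symmetric matrices, on which $a\in G$ acts by $h\mapsto aha^\top$. The map $gK\mapsto gg^\top$ identifies $\X$ with $\exp(\pfr)\subset\Pos$, and $x\mapsto x^{1/2}$ is a smooth section of $G\to\X$. The orthogonal factor in the polar decomposition,
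\[
\kappa\colon G\to K,\qquad \kappa(g)=(gg^\top)^{-1/2}g,
\]
is smooth and satisfies $\kappa(gu)=\kappa(g)u$ for $u\in K$.

\begin{lemma}\label{Barycenter}
For $h\in\Pos$ the function $\varphi_h(x)=\tr(x^{-1}h)$ on $\X$ attains its minimum at a unique point $\pi(h)$. The map $\pi\colon\Pos\to\X$ is smooth and $G$-equivariant.
\end{lemma}

\begin{proof}
We have $\varphi_h(e^Y)\geq\lambda_{\min}(h)\tr e^{-Y}$. This tends to infinity with $Y\in\pfr$ because $\tr Y=0$, so a minimum exists. Along a geodesic $r\mapsto ge^{rY}g^\top$, with $0\neq Y\in\pfr$, the second derivative of $\varphi_h$ is
\[
\tr\bigl(Y^2e^{-rY}\cdot g^{-1}h(g^{-1})^\top\bigr)>0 .
\]
Any two points of $\X$ lie on a geodesic. Hence $\varphi_h$ has only one critical point, and it is nondegenerate. The implicit function theorem shows that $\pi$ is smooth. Equivariance follows from $\varphi_{aha^\top}(axa^\top)=\varphi_h(x)$.
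\end{proof}

For $n\ge0$, $\bg\in G^{n+1}$ and $t\in\Delta^n$ we now define
\begin{equation}\label{Defk}
\sigma_\bg(t)=\pi\Bigl(\sum_{i=0}^n t_i\,g_ig_i^\top\Bigr),\qquad
\gamma_\bg(t)=\sigma_\bg(t)^{1/2},\qquad
k_i(t)=\kappa\bigl(g_i^{-1}\gamma_\bg(t)\bigr).
\end{equation}
These maps take values in $\X$, $G$ and $K$ respectively, and they are smooth in $(\bg,t)$. Restriction to the face $t_j=0$ yields the corresponding maps for the tuple with $g_j$ omitted. Moreover $\sigma_{a\bg}=a\sigma_\bg a^\top$ for $a\in G$.

We use the van Est theorem in the following form; see \cite[Ch.~IX, \S5]{BW}.

\begin{auxthm}[van Est]
All continuous $G$-equivariant chain maps $\Omega^\bullet(\X)\to C(G^{\bullet+1})$ that are the identity on constants induce one and the same map $\Omega^\bullet(\X)^G\to H^\bullet_c(G;\R)$. This map is an isomorphism of algebras.
\end{auxthm}

By Stokes' theorem, integration over the simplices $\sigma_\bg$ is such a chain map. Hence, for $\omega\in\Omega^n(\X)^G$, the class $[\omega]$ is represented by the cocycle
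\begin{equation}\label{VanEst}
\bg\longmapsto\int_{\Delta^n}\sigma_\bg^*\omega .
\end{equation}

\section{Invariant vs.\ simplicial connection}\label{SecClass}

In this section we compare the cocycles \eqref{Cocycle} and \eqref{VanEst} by interpolating between the two connections. Suppose that for every $q\geq0$ and every $\bg\in G^{q+1}$ we are given a form $\eta_\bg$ on $[0,1]\times\Delta^q$, depending smoothly on $\bg$. We call this family \emph{natural} if $\eta_{a\bg}=\eta_\bg$ for all $a\in G$, and if restriction to $t_j=0$ amounts to omitting $g_j$.

\begin{lemma}\label{Prism}
For a natural family of closed $n$-forms, $n\geq1$, the continuous invariant cochains $c^r(\bg)=\int_{\{r\}\times\Delta^n}\eta_\bg$, $r=0,1$, differ by a coboundary.
\end{lemma}

\begin{proof}
For $\bg\in G^n$ put $b(\bg)=\int_{[0,1]\times\Delta^{n-1}}\eta_\bg$. This is a continuous invariant cochain. By Stokes' theorem on $[0,1]\times\Delta^n$, its coboundary is $c^1-c^0$.
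\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropClass}]
Let $\pr_\kfr$ be the orthogonal projection from $N\times N$ matrices onto $\kfr$. It annihilates $\pfr$. For $\bg\in G^{q+1}$ consider the $\kfr$-valued $1$-form
\[
\widetilde A_\bg=(1-r)\,\pr_\kfr(\gamma_\bg^{-1}d\gamma_\bg)+r\sum_{i=0}^q t_i\,k_i^{-1}dk_i
\]
on $[0,1]\times\Delta^q$, where $r$ is the first coordinate. The forms $\eta_\bg=f(F_{\widetilde A_\bg})$ are closed and compatible with faces.

Let $a\in G$. Both $\gamma_{a\bg}$ and $a\gamma_\bg$ lift $\sigma_{a\bg}$ to $G$, so $\gamma_{a\bg}=a\gamma_\bg u$ for a smooth map $u\colon\Delta^q\to K$. Replacing $\bg$ by $a\bg$ therefore replaces $k_i$ by $k_iu$. Thus each of the forms $\pr_\kfr(\gamma_\bg^{-1}d\gamma_\bg)$ and $k_i^{-1}dk_i$ undergoes the gauge transformation by $u$. So does $\widetilde A_\bg$, because the coefficients $1-r,rt_0,\dots,rt_q$ add up to $1$. Hence $\eta_{a\bg}=\eta_\bg$, and the family is natural.

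At $r=0$ the form $\eta_\bg$ restricts to $\sigma_\bg^*\omega_f$, and at $r=1$ to $f(F_{A_\bg})$. By Lemma~\ref{Prism}, $c_f$ differs by a coboundary from the cocycle \eqref{VanEst} of $\omega_f$.
\end{proof}

\section{Boundedness of the cocycle}\label{SecBounded}

This section completes the proof of Theorems~\ref{Thm1} and~\ref{Thm2}. A subset of Euclidean space is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A map is semialgebraic if its graph is. We need two standard facts.
\begin{itemize}\itemsep 0.5ex
\item[(S1)] Sets defined from semialgebraic sets by Boolean operations and quantifiers over real variables are semialgebraic, and so are their connected components \cite[\S\S2.2, 2.4]{BCR}.
\item[(S2)] If $S\subset\R^a\times\R^b$ is semialgebraic, then the number of isolated points of the fiber $\{t:(y,t)\in S\}$ is bounded independently of $y\in\R^a$ \cite[Ch.~3, \S3]{vdD}.
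\end{itemize}

\begin{lemma}\label{Area}
Let $\Phi_y\colon\Delta^n\to[-1,1]^M$ be a family of smooth maps such that $(y,t)\mapsto\Phi_y(t)$ is semialgebraic, and let $\alpha$ be a smooth $n$-form on $\R^M$. Then $\int_{\Delta^n}\Phi_y^*\alpha$ is bounded independently of $y$.
\end{lemma}

\begin{proof}
The coefficients of $\alpha$ are bounded on the cube. It therefore suffices to bound $\int_{\Delta^n}|\det D\Psi_y|$, where $\Psi_y\colon\Delta^n\to[-1,1]^n$ consists of $n$ fixed components of $\Phi_y$. Let $U_y$ be the set of interior points of $\Delta^n$ at which $\det D\Psi_y\neq0$. By the inverse function theorem, each point of $U_y\cap\Psi_y^{-1}(z)$ is isolated in $\Psi_y^{-1}(z)$. By (S2), with parameter $(y,z)$, the number of these points is at most a constant $C$. The change of variables formula gives
\[
\int_{\Delta^n}|\det D\Psi_y|=\int_{[-1,1]^n}\#\bigl(U_y\cap\Psi_y^{-1}(z)\bigr)\,dz\leq 2^nC.\qedhere
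\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropBounded}]
Let $\R^M$ be the space of tuples $(t_0,\dots,t_n,z_0,\dots,z_n)$ of real numbers $t_i$ and $N\times N$ matrices $z_i$. On it consider the $\kfr$-valued $1$-form $\mathcal A=\pr_\kfr\bigl(\sum t_i\,z_i^\top dz_i\bigr)$, which does not depend on $\bg$. Since the matrices $k_i(t)$ are orthogonal, the map
\[
\Phi_\bg(t)=\bigl(t_0,\dots,t_n,k_0(t),\dots,k_n(t)\bigr)
\]
takes values in $[-1,1]^M$, and $A_\bg=\Phi_\bg^*\mathcal A$. Hence
\[
c_f(\bg)=\int_{\Delta^n}\Phi_\bg^*f(F_{\mathcal A}).
\]
By (S1), the sets $G=\operatorname{Aut}(\gfr)^\circ$, $\X=\{gg^\top:g\in G\}$ and $\Pos$ are semialgebraic. So are matrix inversion, the square root on $\Pos$, and the map $\pi$, whose graph is
\[
\{(h,x)\in\Pos\times\X:\ \tr(x^{-1}h)\leq\tr(y^{-1}h)\text{ for all }y\in\X\}.
\]
By \eqref{Defk}, the map $(\bg,t)\mapsto\Phi_\bg(t)$ is a composition of these maps and polynomial maps, so it is semialgebraic. Lemma~\ref{Area} now shows that $c_f$ is bounded.
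\end{proof}

Theorems~\ref{Thm1} and~\ref{Thm2} are now proved.

\section{The odd generators}\label{SecOdd}

This supplementary section proves Theorem~\ref{Thm3}. For odd $m\geq3$, consider the complex-valued form $\beta_m=\tr\bigl((h^{-1}dh)^m\bigr)$ on the cone of positive definite Hermitian $\nu\times\nu$ matrices. It is invariant under $h\mapsto aha^*$ for $a\in GL(\nu,\C)$. Positive even powers of a matrix-valued $1$-form have trace zero. It follows that $\beta_m$ is closed, and that it does not change when $h$ is multiplied by a positive function.

\subsection{An estimate for linear simplices}

\begin{proposition}\label{PropBorel}
The integral of $\beta_m$ over the simplex $t\mapsto\sum_{i=0}^m t_ih_i$ is bounded independently of the positive definite matrices $h_0,\dots,h_m$.
\end{proposition}

\begin{proof}
Constants $C$ will depend only on $m$ and $\nu$. By scale invariance we may integrate over $h(s)=\sum_{i=0}^m e^{s_i}h_i$, where $s\in\R^m$ and $s_0=0$. Write the pullback of $\beta_m$ as $\psi(s)\,ds_1\wedge\dots\wedge ds_m$. The matrices $B_i=e^{s_i}h^{-1/2}h_ih^{-1/2}$ are positive and add up to $1$. For $u\in\R^m$ put $u_0=0$ and $B(u)=\sum u_iB_i$, so that $h^{-1}\partial_uh=h^{-1/2}B(u)h^{1/2}$. We compare $\psi$ with the quadratic form
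\[
Q(u)=\partial_u^2\log\det h=\sum_i u_i^2\tr B_i-\tr\bigl(B(u)^2\bigr)=\frac12\sum_{i,j}(u_i-u_j)^2\tr(B_iB_j).
\]

\emph{Step 1: $|\psi|\leq C\,Q(u)^{1/2}$ for every unit vector $u$.} Complete $u$ to an orthonormal basis $u,v_1,\dots,v_{m-1}$. An $m$-cycle is even and an $(m-1)$-cycle is odd, so cyclicity of the trace gives
\[
\pm\psi=\frac m2\sum_{\tau\in S_{m-1}}\sgn(\tau)\tr\bigl([B(u),B(v_{\tau(1)})]\,B(v_{\tau(2)})\cdots B(v_{\tau(m-1)})\bigr).
\]
We have $[B(u),B_j]=\sum_i(u_i-u_j)[B_i,B_j]$. Since $0\leq B_i\leq1$, the Hilbert--Schmidt norm satisfies $\|B_iB_j\|^2=\tr(B_i^2B_j^2)\leq\tr(B_iB_j)$. Hence $\|[B(u),B_j]\|\leq C\,Q(u)^{1/2}$, and the claim follows.

\emph{Step 2: the choice of $u$.} By the Cauchy--Binet formula,
\[
\det h(s)=\sum_{\lambda\in E}a_\lambda e^{\langle\lambda,s\rangle},\qquad E\subset\{0,\dots,\nu\}^m,\quad a_\lambda>0 .
\]
So $Q(u)$ is the variance of $\langle\lambda,u\rangle$ for the probability weights $p_\lambda=a_\lambda e^{\langle\lambda,s\rangle}/\det h$. Put $\delta(s)=\max_S\min_{\lambda\in S}p_\lambda$, where $S$ runs over the affinely independent $(m+1)$-element subsets of $E$. Such subsets exist, since $E$ contains $0,\nu e_1,\dots,\nu e_m$. The exponents with $p_\lambda>\delta$ contain no such $S$. They therefore lie in a hyperplane $\langle\lambda,u\rangle=c$ which meets $E$, with $|u|=1$. For this $u$,
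\[
Q(u)\leq\sum_{\lambda\in E}p_\lambda\bigl(\langle\lambda,u\rangle-c\bigr)^2\leq C\delta .
\]
Thus $|\psi|\leq C\delta^{1/2}$.

\emph{Step 3: integration.} For $S=\{\lambda_0,\dots,\lambda_m\}$ as above, put $y_j=\log(p_{\lambda_j}/p_{\lambda_0})$ for $1\le j\le m$. Since all $p_\lambda\leq1$, we have $\min_{\lambda\in S}p_\lambda\leq e^{-\|y\|_\infty}$. The map $s\mapsto y$ is affine, and its determinant is a nonzero integer. Hence
\[
\int_{\R^m}\delta^{1/2}\,ds\leq\sum_S\int_{\R^m}e^{-\|y\|_\infty/2}\,dy\leq C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm3}}

We may use complex coefficients and take real parts at the end. For a finite-dimensional complex representation $\rho$ of $\gfr$ and odd $m\geq3$, let $\beta_{\rho,m}$ be the invariant form on $\X$ whose value on $\pfr$ is the alternation of $\tr\bigl(\rho(Y_1)\cdots\rho(Y_m)\bigr)$.

\begin{lemma}\label{Generate}
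The forms $\omega_f$ and $\beta_{\rho,m}$ generate the algebra $\Omega^\bullet(\X)^G\otimes\C$.
\end{lemma}

\begin{proof}
Let $U$ be the simply connected cover of $G_u$, let $L$ be its connected subgroup with Lie algebra $\kfr$, and let $p\colon U\to U/L$ be the projection. Then \eqref{Dual} also holds for $U/L$. We quote two classical results.
\begin{itemize}\itemsep 0.5ex
\item[(a)] $H^\bullet(U/L)\cong R\otimes\bigwedge P$, where $R$ is the algebra of characteristic classes of $p$, the space $P\subset H^\bullet(U)$ is spanned by primitive classes of odd degree, and $p^*$ is the projection onto $\bigwedge P$. See \cite{Cartan} and \cite[Ch.~XI]{GHV}.
\item[(b)] The primitive classes of $U$ are spanned by the bi-invariant forms $\tr\bigl((\rho^{-1}d\rho)^m\bigr)$. Indeed, transgression maps the invariant polynomials of positive degree onto the primitive classes, sending $\tr\bigl(\rho(Y)^\ell\bigr)$ to a multiple of this form with $m=2\ell-1$ \cite[Ch.~VI]{GHV}, and these traces span the invariant polynomials \cite[\S23.1]{Humphreys}.
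\end{itemize}
The involution $\vartheta$ acts on $H^m(U/L)$ by $(-1)^m$, and hence on $P$ by $-1$. Define $q\colon U/L\to U$ by $q(uL)=u\,\vartheta(u)^{-1}$. For $x\in P$, primitivity gives $p^*q^*x=x-\vartheta^*x=2x$. By (a) and induction on the degree, $R$ and $q^*P$ generate $H^\bullet(U/L)$. The map $q$ pulls bi-invariant forms back to invariant forms, and its differential at the base point is twice the inclusion of $i\pfr$. So by (b), the isomorphism \eqref{Dual} maps $q^*P$ into the span of the $\beta_{\rho,m}$.
\end{proof}

It remains to show that $[\beta_{\rho,m}]$ is bounded. Choose an inner product for which $\rho(\gfr_u)$ is skew-Hermitian, and integrate $\rho$ to the universal cover $\widetilde G$. The formula $g\mapsto\rho(g)\rho(g)^*$ induces a $\widetilde G$-equivariant map $j$ from $\X$ to the positive definite Hermitian matrices, and $j^*\beta_m$ is a nonzero multiple of $\beta_{\rho,m}$. The pullbacks of $\beta_m$ under the maps
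\[
(r,t)\longmapsto(1-r)\,j(\sigma_\bg(t))+r\sum_i t_i\,j(g_iK)
\]
form a natural family of closed forms. By Lemma~\ref{Prism} and \eqref{VanEst}, the class $[j^*\beta_m]$ is represented by the integral of $\beta_m$ over the linear simplex with vertices $j(g_iK)$. This cocycle is bounded by Proposition~\ref{PropBorel}. The classes $[\omega_f]$ are bounded as well, and bounded classes form a subring. So Lemma~\ref{Generate} proves Theorem~\ref{Thm3}. \qed

\end{document}
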